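\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[scale=.8]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}:}

\begin{document}

\title{\bf The rate of escape of continuous-state branching processes\\ with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An integral test is established for the almost sure lower envelope of continuous-state branching processes with immigration (CBIs). It is necessary and sufficient for every non-critical CBI, with no moment or regular variation assumption on reproduction or immigration, and for critical CBIs whose immigration does not dominate the branching. For subordinators and random walks with non-negative steps, we obtain an exact test valid for every law, which removes Pruitt's stochastic compactness condition. A capacity criterion with an explicit kernel, valid for all CBIs, covers the remaining critical processes.
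\end{abstract}

\noindent{\bf Key words.} Continuous-state branching process, Immigration, Rate of escape, Integral test, Subordinator, Ballot theorem, Capacity.

\section{Introduction and main results}

This article is about the slowest growth that a continuous-state branching process with immigration (CBI) shows along a single path. Given such a process $Y$ and a deterministic function $f$, we decide whether $Y_t\le f(t)$ for arbitrarily large $t$.

The law of a CBI, see Kawazu and Watanabe \cite{KW}, is given by a branching mechanism $\Psi$ and an immigration mechanism $\Phi$ through
\begin{equation}\label{laplace}
\E_x[e^{-\lambda Y_t}]=e^{-xv_t(\lambda)-r_t(\lambda)},\qquad \partial_tv_t(\lambda)=-\Psi(v_t(\lambda)),\quad v_0(\lambda)=\lambda,\qquad r_t(\lambda):=\int_0^t\Phi(v_s(\lambda))\,\dd s.
\end{equation}
We set $b:=\Psi'(0+)\in[-\infty,\infty)$ and call $Y$ critical when $b=0$. Our only standing assumptions are that $\Phi\not\equiv0$ and that $Y$ does not explode. Section \ref{sec:CBI} contains more background.

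The growth of $Y$ in law has a long history, see Pinsky \cite{Pinsky}, Foucart et al.\ \cite{FMY} and, in discrete time, Pakes \cite{Pakes} and Barbour and Pakes \cite{BP}. Functional limit theorems under large immigration are due to Iksanov and Kabluchko \cite{IK} for Galton--Watson processes and to Foucart and Yuan \cite{FY} for CBIs. In \cite{FY}, $b$ is finite and $x\Phi(e^{-x})$ is regularly varying with a limit $c\in(0,\infty]$, and $1/(t\Phi(1/Y_{t\cdot}))$ converges to an extremal shot noise process of slope $-b/c$.

These results describe $Y$ at typical times. Much less is known almost surely. Duhalde et al.\ \cite{DFM} characterised transience. It is shown in \cite{FMY} that a supercritical CBI with finite $b$ and no log moment of immigration has no law of large numbers. In \cite{FY}, the zeros of the limit are read, heuristically, as exceptional times at which the population is far below its usual scale. Apart from subordinators, discussed below, the exact results on such times that we know of rely on self-similarity: the test of Dvoretzky and Erd\H{o}s \cite{DE} and the work of Chaumont and Pardo \cite{CP} and Kyprianou and Pardo \cite{KP}.

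\smallskip
\textbf{Notation.} We write ``i.o.'' for ``for arbitrarily large $t$'', and $A\asymp B$ when $A/B$ stays between two positive constants. The symbol $\int^\infty$ is an integral over a neighbourhood of $\infty$. Primes on $v_t$ and $r_t$ are derivatives in $\lambda$. The letter $C$ is a finite constant that may change from line to line.

\begin{definition}
A \emph{gauge} is a positive continuous function $f$, defined near $\infty$, such that both $\lambda_t:=1/f(t)$ and $v_t(\lambda_t)$ are non-increasing and tend to $0$.
\end{definition}

When $b\ge0$, this only says that $f$ is non-decreasing and unbounded. When $b<0$, it says that $f$ outgrows the population without immigration. For instance, if $-\infty<b<0$, then $e^{|b|t+g(t)}$ is a gauge whenever $g$ is continuous, non-decreasing and unbounded. To a gauge we attach
\begin{equation}\label{test}
\J(f):=\int^\infty\theta(t)\,e^{-r_t(\lambda_t)}\,\dd t,\qquad
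\theta(t):=\begin{cases}\Big(\displaystyle\int_0^te^{-r_u(\lambda_t)}\dd u\Big)^{-1}&\text{if }b\ge0,\\[2mm] \Phi(\lambda_t)&\text{if }b<0.\end{cases}
\end{equation}
When $b<0$, we put $\J(f):=\infty$ unless $r_t(\lambda_t)\to\infty$. We shall use the condition
\begin{equation}\tag{$\mathbb B$}\label{B}
\limsup_{q\to0}\frac{q\Phi(q)}{|\Psi(q)|}<\infty ,
\end{equation}
which holds for every non-critical CBI. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $Y$ be a $\mathrm{CBI}(\Psi,\Phi)$ started from any point and let $f$ be a gauge.
\begin{itemize}
\item[(i)] If $\J(f)<\infty$, then $Y_t/f(t)\to\infty$ a.s.
\item[(ii)] If $\J(f)=\infty$, then for every $\varepsilon>0$, a.s., $Y_t\le 2r_t'(\lambda_t)+\varepsilon f(t)$ i.o.
\item[(iii)] Under \eqref{B}, and in particular whenever $b\ne0$, almost surely
\[\liminf_{t\to\infty}\frac{Y_t}{f(t)}=\begin{cases}\infty&\text{if }\J(f)<\infty,\\ 0&\text{if }\J(f)=\infty.\end{cases}\]
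\end{itemize}
\end{theorem}

\begin{remark}
The theorem includes infinite reproduction mean $(b=-\infty)$ and sub-logarithmic immigration $(c=0)$, both excluded in \cite{FY}. By concavity, $r_t'(\lambda_t)\le r_t(\lambda_t)f(t)$, which bounds the gap between (i) and (ii) when \eqref{B} fails. For $\Psi\equiv0$, the integral \eqref{test} has the form of the Robbins--Siegmund series for partial maxima, see Klass \cite{Klass}.
\end{remark}

We now specialise to the regimes of \cite{FY}. In the Log case, where $x\Phi(e^{-x})\to c\in(0,\infty)$, and for finite $b\ne0$, fix a small $q_0>0$ and set $\Lambda(x):=\exp\int_{e^{-x}}^{q_0}\Phi(q)|\Psi(q)|^{-1}\dd q$. This function is regularly varying with index $c/|b|$. We denote by $\pi$ the L\'evy measure of $\Psi$.

\begin{corollary}[Log case]\label{cor:log}
Let $g$ be continuous, non-decreasing and unbounded, with $g(t)=o(t)$.
\begin{itemize}
\item[(i)] If $0<b<c$, then a.s.\ $\displaystyle\liminf_{t\to\infty}\frac{\ln Y_t}{g(t)}$ is $\infty$ or $0$ according as $\displaystyle\int^\infty\frac{\Lambda(g(t))}{g(t)\Lambda(t)}\,\dd t$ converges or diverges.
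\item[(ii)] If $-\infty<b<0$ and $\int^\infty x\ln x\,\pi(\dd x)<\infty$, then a.s.\ $\displaystyle\liminf_{t\to\infty}\frac{\ln Y_t-|b|t}{g(t)}$ is $\infty$ or $0$ according as $\displaystyle\int^\infty\frac{\Lambda(g(t))}{t\Lambda(t)}\,\dd t$ converges or diverges.
\end{itemize}
\end{corollary}

In the Super-log case $c=\infty$, the branching leaves no trace in the weak limit. It can leave one almost surely, and the threshold lies at an iterated logarithm.

\begin{corollary}[Super-log case]\label{cor:lil}
Assume that $b$ is finite, that $x\mapsto\Phi(e^{-x})$ is regularly varying at $\infty$ and that $x\Phi(e^{-x})/\ln\ln x\to\gamma\in(0,\infty]$. Then
\[\liminf_{t\to\infty}\frac{\ln\ln t}{t\Phi(1/Y_t)}=\frac{b/\gamma}{e^{b/\gamma}-1}\quad\text{a.s.},\]
where the right-hand side is $1$ when $b/\gamma=0$.
\end{corollary}

\begin{example} Both computations below are direct substitutions in \eqref{test}.
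\begin{enumerate}
\item Let $\Psi(q)=dq^{1+\alpha}$ and $\Phi(q)=d'q^\alpha$ with $\delta:=d'/(\alpha d)>1$. Then \eqref{B} holds and $e^{-r_u(\lambda)}=(1+\alpha d\lambda^\alpha u)^{-\delta}$. For $f^\alpha\le t$ the test is $\int^\infty(f(t)^\alpha/t)^{\delta-1}\dd t/t$. For $\alpha=1$ this is the Dvoretzky--Erd\H{o}s test.
\item Let $\Psi(q)=q\ln q$, so that $b=-\infty$ and $v_t(\lambda)=\lambda^{e^{-t}}$. Suppose that $\Phi(\exp(-e^x))=c/x+O(x^{-2})$. For $g$ as in Corollary \ref{cor:log} and $f(t)=\exp(e^{t+g(t)})$, one has $r_t(\lambda_t)=c\ln(t/g(t))+O(1)$. Hence $\liminf(\ln\ln Y_t-t)/g(t)$ is $\infty$ or $0$ according as $\int^\infty(g(t)/t)^c\,\dd t/t$ converges or diverges.
\end{enumerate}
\end{example}

When \eqref{B} fails, the envelope can be sensitive to constant factors in $f$. The extreme case is $\Psi\equiv0$, where $Y$ is a subordinator and the question is classical. Breiman \cite{Breiman} gave the test for stable subordinators. For general laws, Fristedt and Pruitt \cite{FP} proved a law of the iterated logarithm, and Zhang \cite{Zhang} determined $\liminf S_n/f(n)$ up to a constant factor. Pruitt \cite{Pruitt} obtained an exact test for non-negative random walks under Feller's condition of stochastic compactness, which rules out slowly varying tails among others. The next theorem needs no condition on the law.

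\begin{theorem}[Subordinators and random walks]\label{thm:sub}
Let $(S_t,t\in\T)$ be a subordinator $(\T=[0,\infty))$ or a random walk with i.i.d.\ non-negative steps $(\T=\{0,1,\dots\})$, with $S_0=0$. Let $f>0$ be continuous with $f(t)/t$ non-decreasing, and set $p(t):=\P(S_t\le f(t))$. Then $\P(S_t\le f(t)\text{ i.o.})$ is $0$ or $1$ according as
\begin{equation}\label{subtest}
\int^\infty p(t)\,\ln\frac{e}{p(t)}\;\frac{\dd t}{t}
\end{equation}
converges or diverges. For a random walk, the integral is a sum over $\T$.
\end{theorem}

Our last result gives an exact criterion for every pair $(\Psi,\Phi)$, for a narrower class of boundaries. These are now parametrised by their saddle point. Let $t\mapsto\lambda_t>0$ be continuous and set
\[f(t):=r_t'(\lambda_t),\qquad I(t):=r_t(\lambda_t)-\lambda_tf(t)=\sup_{q\ge0}\big(r_t(q)-qf(t)\big).\]
For $s\le t$, define
\[K(s,t):=\exp\big(r_s(q)-qf(s)\big)\quad\text{with }q=v_{t-s}(\lambda_t),\qquad \Capa(n):=\sup_\mu\Big(\iint_{s\le t}K(s,t)\,\mu(\dd s)\mu(\dd t)\Big)^{-1},\]
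where $\mu$ runs over the probability measures on $[n,\infty)$.

\begin{theorem}[Capacity criterion]\label{thm:cap}
Let $Y$ be any $\mathrm{CBI}(\Psi,\Phi)$ started from $0$. Assume that $v_t(\lambda_t)$ is non-increasing with limit $0$ and that $I(t)$ is non-decreasing with limit $\infty$. Then
\[\P_0(Y_t\le f(t)\text{ i.o.})\le\lim_{n\to\infty}\Capa(n)\le156\,\P_0(Y_t\le f(t)\text{ i.o.}).\]
In particular, $Y_t>f(t)$ for all large $t$ a.s.\ if and only if $\Capa(n)\to0$.
\end{theorem}

\begin{remark}
For a subordinator, the hypotheses say that $f(t)/t$ increases to the mean and that the Cram\'er exponent of $\{Y_t\le f(t)\}$ increases to $\infty$. These are the counterparts of the two monotonicity conditions in Kolmogorov's test. The proof combines the Martin capacity argument of Benjamini et al.\ \cite{BPP} with mixtures of exponential martingales, in the spirit of Robbins and Siegmund \cite{RS}.
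\end{remark}

One point is left open. For critical CBIs with $\Psi\not\equiv0$ that violate \eqref{B}, we have Theorem \ref{thm:main}-(i)-(ii) and Theorem \ref{thm:cap}, but we have not reduced the capacity to a single integral.

\section{Background on CBIs and on lower tails}

\subsection{Continuous-state branching processes with immigration}\label{sec:CBI}

The facts below can be found in \cite{KW} and \cite[Chapter 3]{Li}. The mechanisms have the form
\[\Psi(q)=b_0q+\frac{\sigma^2}2q^2+\int_0^\infty\big(e^{-qx}-1+qx\one_{\{x\le1\}}\big)\pi(\dd x),\qquad\Phi(q)=\beta q+\int_0^\infty(1-e^{-qx})\nu(\dd x),\]
with $\beta\ge0$. Thus $\Psi$ is convex and $\Phi$ is concave and strictly increasing. Non-explosion means that $1/|\Psi|$ is not integrable at $0$. The process $Y$ is Feller, has no negative jumps and has infinitely divisible marginals. We denote its filtration by $(\F_t)$.

For $t>0$, the functions $v_t$ and $r_t$ are concave, strictly increasing, and vanish at $0+$. They satisfy
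\begin{equation}\label{flow}
v_t=v_s\circ v_{t-s},\qquad r_t=r_{t-s}+r_s\circ v_{t-s},\qquad 0\le s\le t.
\end{equation}
If $\Psi(\lambda)\ne0$, a change of variable gives
\begin{equation}\label{rprime}
r_t(\lambda)=\int_{v_t(\lambda)}^\lambda\frac{\Phi(q)}{\Psi(q)}\dd q,\qquad r_t'(\lambda)=\frac{\Phi(\lambda)-\Phi(v_t(\lambda))}{\Psi(\lambda)}.
\end{equation}
If $b\ge0$, then $t\mapsto v_t(\lambda)$ is non-increasing. If $b<0$, then $\Psi<0$ on a maximal interval $(0,\rho)$, and $t\mapsto v_t(\lambda)$ increases within this interval for $\lambda<\rho$. Finally, whenever $v_t(\lambda_t)$ is non-increasing with limit $0$, \eqref{flow} shows that
\begin{equation}\label{gauge}
v_{t-s}(\lambda_t)\le\lambda_s\ \text{ for }s\le t,\qquad v_{t-s}(\lambda_t)\underset{t\to\infty}{\longrightarrow}0\ \text{ for fixed }s.
\end{equation}

\subsection{Poisson structure and heuristics}

This subsection is not used in the proofs. The population at time $t$ is a sum over a Poisson collection of immigrant families. Mark its mass at rate $\lambda_t$. The absence of marks has probability $e^{-r_t(\lambda_t)}$ and is a soft version of the event $\{Y_t\le f(t)\}$. Each family thus covers a set of times, and we face an inhomogeneous version of Shepp's covering problem \cite{Shepp}; see \cite{FY2} for its link with extremal shot noise. Uncovered times come in clusters of mean size $1/\theta(t)$, so $\J(f)$ should count the clusters.

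The difficulty is that neither the gauge nor the mechanisms are regular. The gauge may rise abruptly, and the mean size of a cluster, seen from its start, is then unbounded. We shall show that the pairs of times responsible for this are harmless when seen from the later time.

\subsection{Lower tails and ballot identities}

We use the following theorem of Feige \cite{Feige}. If $X_1,\dots,X_n$ are independent and non-negative with means at most $1$, then for every $\delta>0$,
\begin{equation}\label{feige}
\P\Big(\sum X_i<\sum\E X_i+\delta\Big)\ge\min\Big(\frac{\delta}{1+\delta},\frac1{13}\Big).
\end{equation}
Let $Z\ge0$ be infinitely divisible with finite mean. Splitting $Z$ into $n$ i.i.d.\ summands, applying \eqref{feige} with $\delta=1$ after rescaling, and letting $n\to\infty$, we get
\begin{equation}\label{feigeID}
\P(Z\le\E Z)\ge1/13.
\end{equation}

In the rest of this subsection, $S$ is as in Theorem \ref{thm:sub} and is not deterministic. Write $\E e^{-qS_t}=e^{-t\Phi(q)}$ in both settings, and put
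\[R(\lambda):=\Phi(\lambda)-\lambda\Phi'(\lambda)=\int_0^\lambda q|\Phi''(q)|\,\dd q.\]
Estimates of the following kind go back to Jain and Pruitt \cite{JP}.

\begin{lemma}\label{lem:tail}
There are constants $c_1,C_1\in(0,\infty)$ such that for all small $\lambda>0$ and all $u\in\T$, $u>0$,
\begin{gather}
c_1e^{-C_1uR(\lambda)}\le\P(S_u\le u\Phi'(\lambda))\le e^{-uR(\lambda)},\label{tail}\\
\E\big(u\Phi(\lambda)-\lambda S_u\big)_+\le C\sqrt{uR(\lambda)}\,e^{-uR(\lambda)/16}.\label{hell}
\end{gather}
If $\E S_1<\infty$, then \eqref{tail} also holds for $\lambda=0$.
\end{lemma}

\begin{proof}
Let $W:=e^{u\Phi(\lambda)-\lambda S_u}$, $\P^\lambda:=W\cdot\P$ and $A:=\{S_u\le u\Phi'(\lambda)\}$. The upper bound in \eqref{tail} is Markov's inequality for $W$.

Under $\P^\lambda$, $S_u$ has mean $u\Phi'(\lambda)$. We claim that $\P^\lambda(A)\ge c_0>0$, uniformly in $u$ and small $\lambda$. For a subordinator this is \eqref{feigeID}. For a walk, choose $y<\E S_1$ with $\P(S_1\le y)>0$, and $\delta>0$ with $y\le(1-\delta)\Phi'(\lambda)$ for small $\lambda$. The first step is at most $y$ with $\P^\lambda$-probability at least $\P(S_1\le y)$, and \eqref{feige} applies to the other steps divided by $\Phi'(\lambda)$. This proves the claim. The relative entropy of $\P^\lambda$ with respect to $\P$ is $uR(\lambda)$, so $uR(\lambda)\ge\P^\lambda(A)\ln(1/\P(A))-\ln2$. The lower bound follows.

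For \eqref{hell}, note that $\E\sqrt W=e^{-u\chi}$ with
\[\chi:=\Phi(\lambda/2)-\tfrac12\Phi(\lambda)=\tfrac12\int_0^\lambda\min(q,\lambda-q)|\Phi''(q)|\,\dd q\in\big[\tfrac12R(\lambda/2),\tfrac12R(\lambda)\big].\]
Now $|\Phi''(q)|$ is the variance of $S_1$ under the $q$-tilted law, and the $2q$-tilted law has density at most $2$ with respect to it when $q$ is small. Hence $|\Phi''(2q)|\le2|\Phi''(q)|$, so $R(\lambda)\le8R(\lambda/2)$ and $\chi\ge R(\lambda)/16$. Since $(\ln W)_+\le2(\sqrt W-1)_+$ and $\E(\sqrt W-1)^2=2(1-e^{-u\chi})$, we obtain $\E(\ln W)_+\le2\min(\sqrt{2u\chi},e^{-u\chi})$. This gives \eqref{hell}.
\end{proof}

For $s<t$ in $\T$ and a slope $\alpha>0$, larger than the drift $\beta$ in the case of a subordinator, define
\[D_\alpha[s,t]:=\begin{cases}(\alpha-\beta)\,\one_{\{S_t-S_w\le\alpha(t-w)\text{ for all }w\in[s,t]\}}&\text{for a subordinator},\\[1mm]
\displaystyle\min_{s\le w<t}\big(\alpha(t-w)-(S_t-S_w)\big)_+&\text{for a random walk}.\end{cases}\]
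This variable depends only on the increments of $S$ on $[s,t]$, lies in $[0,\alpha]$, and is non-decreasing in $s$.

\begin{lemma}[Tak\'acs \cite{Takacs}, Kac \cite{Kac}]\label{lem:ballot}
One has $\displaystyle\E\big[D_\alpha[s,t]\,\big|\,S_t-S_s\big]=\Big(\alpha-\frac{S_t-S_s}{t-s}\Big)_+$.
\end{lemma}

\begin{proof}
The ballot theorem of \cite{Takacs} states that a driftless subordinator $\tilde S$ satisfies $\P(\tilde S_w\le w\text{ for all }w\le u\mid\tilde S_u)=(1-\tilde S_u/u)_+$. Apply it to the time reversal of $(S_w-\beta w)/(\alpha-\beta)$.

For a walk, let $n=t-s$ and $X_k=\alpha k-(S_t-S_{t-k})$, so that $D_\alpha[s,t]=(\min_{1\le k\le n}X_k)_+$. It vanishes if $X_n\le0$. Otherwise extend the increments of $X$ periodically and let $m_i:=\inf_{k\ge i}X_k$. After a cyclic shift by $i$, the variable becomes $(m_{i+1}-X_i)_+=m_{i+1}-m_i$. Its average over $0\le i<n$ is $X_n/n$.
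\end{proof}

\section{Proofs}

\subsection{Two estimates on the kernel}

Let $f$ be a gauge. For $s\le t$, set
\[j(t):=\theta(t)e^{-r_t(\lambda_t)},\qquad k(s,t):=\theta(t)e^{-r_{t-s}(\lambda_t)}.\]

\begin{proposition}\label{prop}
If $b<0$, assume that $r_t(\lambda_t)\to\infty$. There is an absolute constant $C$ such that the following holds.
\begin{itemize}
\item[(a)] For all large $s$, $\int_s^\infty k(s,t)\,\dd t\ge1$.
\item[(b)] For all large $t_0$ and all $t_1>t_0$, with $J:=\int_{t_0}^{t_1}j(t)\,\dd t$,
\[\iint_{t_0\le s<t\le t_1}j(s)k(s,t)\,\dd s\,\dd t\le C(J+J^2).\]
\end{itemize}
\end{proposition}

To prove (b), put
\[m(s,t):=r_t(\lambda_t)-r_{t-s}(\lambda_t),\qquad k^*(s,t):=j(s)e^{m(s,t)},\]
so that
\[j(s)k(s,t)=j(s)j(t)e^{m(s,t)}=j(t)k^*(s,t).\]
The pairs with $m(s,t)\le1$ contribute at most $eJ^2$. We split the pairs with $m(s,t)>1$ into a few classes, each of one of two kinds. A class is \emph{forward} if, for each $s$, the integral of $k(s,t)$ over the $t$'s of the class is at most $C$. It is \emph{backward} if, for each $t$, the integral of $k^*(s,t)$ over the $s$'s of the class is at most $C$. Each such class contributes at most $CJ$.

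\subsubsection{Proof of Proposition \ref{prop} when $b\ge0$}

The function $\eta(t,w):=\Phi(v_w(\lambda_t))$ is non-increasing in both variables, and $r_u(\lambda_t)=\int_0^u\eta(t,w)\dd w$. Let $\phi_t(u):=\theta(t)e^{-r_u(\lambda_t)}$ for $0\le u\le t$. This is a decreasing probability density on $[0,t]$, with $j(t)=\phi_t(t)$ and $k(s,t)=\phi_t(t-s)$. Denote its tail by $G(t,u):=\int_u^t\phi_t(w)\dd w$.

For $s<t$, the ratio $\phi_t/\phi_s$ is non-decreasing on $[0,s]$, and $\phi_s$ has no mass beyond $s$. Hence $G(t,u)$ is non-decreasing in $t$. Since $\partial_uG(t,u)=-\phi_t(u)$, the continuous function $u\mapsto G(s+u,u)$ has right Dini derivatives at least $-\phi_{s+u}(u)$. Therefore
\[\int_s^Tk(s,t)\,\dd t\ge1-G(T,T-s)\ge1-s/T,\]
which proves (a). Likewise $u\mapsto G(t-u,u)$ has right Dini derivatives at most $-\phi_{t-u}(u)$, so that
\begin{equation}\label{back}
\int_{t_0\vee(t/2)}^{t}\phi_s(t-s)\,\dd s\le1.
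\end{equation}
For $w\le u$ one has $r_u(\lambda_t)-r_w(\lambda_t)\ge(u-w)\eta(t,u)$. Integrating over $w\in[0,u]$ in the definition of $\theta$ gives
\begin{equation}\label{phibound}
\phi_t(u)\le\frac{\eta(t,u)}{e^{u\eta(t,u)}-1},
\end{equation}
and the right-hand side is a decreasing function of $\eta(t,u)$.

Let $s<t$ with $m(s,t)>1$. Write $u:=t-s$ and $\eta_s:=\eta(s,s)$, and note that $m(s,t)=\int_u^t\eta(t,w)\dd w$.

\smallskip\noindent\emph{Class 1: $u\eta_s\le1$.} If $u>s$, we would have $m(s,t)\le s\eta_s\le1$. So $u\le s$, and $m(s,t)\le\int_u^s\eta(s,w)\dd w+u\eta_s$. Hence $k^*(s,t)\le e\,\phi_s(u)$, and the class is backward by \eqref{back}.

\smallskip\noindent\emph{Class 2: $u\eta_s>1$ and $\eta(t,u)\ge\eta_s/2$.} By \eqref{phibound}, $k(s,t)\le(\eta_s/2)/(e^{u\eta_s/2}-1)$. The integral of this bound over $u>1/\eta_s$ is $\int_{1/2}^\infty\dd x/(e^x-1)$. The class is forward.

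\smallskip\noindent\emph{Class 3: $u\eta_s>1$ and $\eta(t,u)<\eta_s/2$.} Here $m(s,t)\le s\eta_s/2$, so \eqref{phibound} applied to $j(s)=\phi_s(s)$ gives $k^*(s,t)\le\eta_s/(2\sinh(s\eta_s/2))$. This bound decreases in $\eta_s$. Let $s_0=s_0(t)$ solve $m(s_0,t)=1$. Then $s>s_0$ and
\[\eta_s>2\eta(t,t-s)\ge2\eta(t,t-s_0)\ge2/s_0.\]
Thus $k^*(s,t)\le1/(s_0\sinh(s/s_0))$, whose integral over $s>s_0$ is $\int_1^\infty\dd x/\sinh x$. The class is backward. \qed

\subsubsection{Proof of Proposition \ref{prop} when $b<0$}

We first straighten the flow. Fix $q_0\in(0,\rho)$ and let $x(q):=\int_q^{q_0}\dd z/|\Psi(z)|$. By non-explosion, this is a decreasing bijection from $(0,q_0]$ onto $[0,\infty)$, and $x(v_u(q))=x(q)-u$ as long as $v_u(q)\le q_0$. Define $H$ by $H(x(q))=\Phi(q)$, and put $Q(y):=\int_0^yH(z)\dd z$. The function $H$ is continuous and decreases to $0$.

For large $t$, set $x_t:=x(v_t(\lambda_t))$, which is non-decreasing, and $y_t:=x_t+t=x(\lambda_t)$. Then $\theta(t)=H(y_t)$ and
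\[B(s,t):=r_{t-s}(\lambda_t)=\int_s^tH(x_t+w)\dd w=Q(y_t)-Q(x_t+s),\qquad m(s,t)=\int_0^sH(x_t+w)\dd w.\]
Since $H(x_t+w)\le\theta(w)$ for $s\le w\le t$, we have $B(s,t)\le\int_s^t\theta$. Moreover $B(s,t)\to\infty$ as $t\to\infty$, by \eqref{flow} and \eqref{gauge}. Hence $\int_s^\infty k(s,t)\dd t\ge\int_s^\infty\theta(t)\exp(-\int_s^t\theta)\dd t=1$, which is (a).

For (b), let $s<t$ with $m(s,t)>1$. Write $\theta_s:=\theta(s)$ and $B:=B(s,t)$. Then
\[k(s,t)=H(y_t)e^{-B},\qquad k^*(s,t)=\theta_se^{-\Delta},\qquad\Delta:=\int_0^s\big(H(x_s+w)-H(x_t+w)\big)\dd w.\]
The integrand of $\Delta$ is non-negative. Define $y^*=y^*(s)$ by $H(y^*)=\theta_s/4$, and let $A:=Q(x_t+s)-Q(y^*)$. Each pair is put in the first class below whose condition it meets.

\smallskip\noindent\emph{Class 1: $y_t\le y^*$.} Then $k(s,t)\le\theta_se^{-(t-s)\theta_s/4}$. The class is forward.

\smallskip\noindent\emph{Class 2: $A\le B+2$.} Then $Q(y_t)-Q(y^*)=A+B\le2B+2$. So $k(s,t)\le e\,\psi(y_t)$, where $\psi(y):=H(y)e^{-(Q(y)-Q(y^*))/2}$. As $\psi$ decreases, $y_t>y^*$, and $y_t-t$ is non-decreasing, the integral in $t$ is at most $e\int_{y^*}^\infty\psi\le2e$. The class is forward.

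\smallskip\noindent\emph{Class 3: $y^*\le x_t$.} Then $\theta_s\ge4H(x_t)$ and $\Delta\ge3s\theta_s/4$. Also $sH(x_t)\ge m(s,t)>1$. Since $z\mapsto ze^{-3sz/4}$ decreases for $z\ge4/s$, we get $k^*(s,t)\le4H(x_t)e^{-3sH(x_t)}$. The class is backward.

\smallskip\noindent\emph{Class 4: $x_t<y^*$ and $A>B+2$.} Let $d:=x_t+s-y^*\in(0,s)$. For $w\in[s-d,s]$, the integrand of $\Delta$ is at least $3\theta_s/4$. Furthermore $B<A\le\theta_sd/4$. Therefore
\[k^*(s,t)\le\theta_se^{-\theta_sd/2}\,e^{-B}.\]
Fix $t$ and define $z_0>z_1>\cdots$ by $Q(z_i)=Q(y_t)-i$, as long as this is possible. Suppose that $B\in[i,i+1)$. Since $A>2$, we have $Q(y^*)<Q(y_t)-i-2$. So $z_{i+2}$ exists, $y^*<z_{i+2}$, and $x_t+s\in(z_{i+1},z_i]$. With $\ell:=z_{i+1}-z_{i+2}$, it follows that
\[1=Q(z_{i+1})-Q(z_{i+2})\le\ell\theta_s/4,\qquad d\ge x_t+s-z_{i+2}\ge\ell.\]
As $z\mapsto ze^{-zd/2}$ decreases for $z\ge2/d$, we obtain
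\[k^*(s,t)\le e^{-i}\,\frac4\ell\,e^{-2(x_t+s-z_{i+2})/\ell}.\]
The integral of this bound over the $s$'s in question is at most $2e^{-i}$. Summing over $i$ shows that the class is backward. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\step{1} statement (i). Fix $L>0$ and a large $t_0$, and let $T:=\inf\{t\ge t_0:\lambda_tY_t\le L\}$. On $\{T<\infty\}$, the strong Markov property, \eqref{gauge} and Proposition \ref{prop}-(a) give
\[\E_x\Big[\int_T^\infty\theta(t)e^{-\lambda_tY_t}\dd t\,\Big|\,\F_T\Big]=\int_T^\infty k(T,t)e^{-Y_Tv_{t-T}(\lambda_t)}\dd t\ge e^{-L}.\]
Hence $\P_x(T<\infty)\le e^L\int_{t_0}^\infty j(t)\dd t$, which tends to $0$ as $t_0\to\infty$. Since $L$ is arbitrary, $\lambda_tY_t\to\infty$ a.s.

\step{2} statement (ii). Put $\kappa(t):=\lambda_tr_t'(\lambda_t)$, $A_t:=\{\lambda_tY_t\le2\kappa(t)+\varepsilon\}$ and $Z_t:=e^{-\lambda_tY_t}\one_{A_t}$. Let $\P_{n,y}$ be the law of the process started from $y$ at time $n$. It is enough to find $c_0>0$ such that
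\begin{equation}\label{uniform}
\P_{n,y}(A_t\text{ i.o.})\ge c_0\quad\text{for all }n\text{ and }y.
\end{equation}
Indeed, $\P_x(A_t\text{ i.o.}\mid\F_n)$ is then at least $c_0$ for all $n$, and L\'evy's zero-one law concludes.

Fix $(n,y)$ and let $q_t:=v_{t-n}(\lambda_t)$, which tends to $0$ by \eqref{gauge}. By \eqref{flow},
\[\E_{n,y}[e^{-\lambda_tY_t}]=e^{-yq_t+r_n(q_t)-r_t(\lambda_t)}\sim e^{-r_t(\lambda_t)}.\]
Under the law tilted by $e^{-\lambda_tY_t}$, the mean of $\lambda_tY_t$ is $\lambda_t(yv_{t-n}'(\lambda_t)+r_{t-n}'(\lambda_t))$. By concavity of $v_{t-n}$ and \eqref{flow}, this is at most $yq_t+\kappa(t)$. By Markov's inequality, $A_t$ has tilted probability at least $1/2$ for large $t$. Together with the Markov property at time $s$, this gives, for large $s<t$,
\begin{equation}\label{moments}
\E_{n,y}[Z_t]\ge\tfrac13e^{-r_t(\lambda_t)},\qquad\E_{n,y}[Z_sZ_t]\le2e^{-r_s(\lambda_s)-r_{t-s}(\lambda_t)}.
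\end{equation}
If $\liminf r_t(\lambda_t)<\infty$, then \eqref{uniform} follows from the first bound and Fatou's lemma. Otherwise $\int^\infty j=\infty$. Given a large $t_0$, choose $t_1$ with $\int_{t_0}^{t_1}j=1$ and set $N:=\int_{t_0}^{t_1}\theta(t)Z_t\,\dd t$. By \eqref{moments} and Proposition \ref{prop}-(b), $\E_{n,y}N\ge1/3$ and $\E_{n,y}N^2\le8C$. So $\P_{n,y}(N>0)\ge1/(72C)$, and \eqref{uniform} follows by letting $t_0\to\infty$.

\step{3} statement (iii). Assume $\J(f)=\infty$. By \eqref{rprime},
\[\kappa(t)\le\frac{\lambda_t\Phi(\lambda_t)}{\Psi(\lambda_t)}\ \text{ if }b\ge0,\qquad\kappa(t)\le\frac{\lambda_t\Phi(v_t(\lambda_t))}{|\Psi(\lambda_t)|}\ \text{ if }b<0.\]
If $b\ne0$, then $\kappa(t)\to0$ and (ii) gives $\liminf Y_t/f(t)=0$.

If $b=0$, then \eqref{B} provides $M$ such that $qr_u'(q)\le M$ for all $u$ and all small $q$. For $L>1$, the function $f/L$ is a gauge and $0\le r_u(L\lambda_t)-r_u(\lambda_t)\le M\ln L$ for large $t$. Hence $\J(f/L)=\infty$. Applying (ii) to $f/L$ gives $\liminf Y_t/f(t)\le2M/L$, and $L$ is arbitrary. \qed

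\subsection{Proofs of Corollaries \ref{cor:log} and \ref{cor:lil}}

For a gauge $f$, let $X_t(u):=-\ln v_u(\lambda_t)$. Its derivative in $u$ is $\Psi(q)/q$ at $q=v_u(\lambda_t)$, so
\begin{equation}\label{X}
X_t(u)=\ln f(t)+(b+o(1))u\quad\text{as }t\to\infty,\text{ uniformly in }u\le t.
\end{equation}

\noindent\emph{Corollary \ref{cor:log}.} The function $\Lambda$ is regularly varying because $x(\ln\Lambda)'(x)\to c/|b|$. In case (i), take $f=e^g$. By \eqref{rprime} and \eqref{X}, $e^{-r_u(\lambda_t)}\asymp\Lambda(g(t))/\Lambda(g(t)+u)$. Since $c/b>1$, Karamata's theorem \cite[Section 1.5.6]{BGT} gives $\theta(t)\asymp1/g(t)$.

In case (ii), define $f$ by $v_t(1/f(t))=e^{-g(t)}$. The moment condition on $\pi$ makes $1/|\Psi(q)|-1/(|b|q)$ integrable at $0$, see \cite{Grey}. So $\ln f(t)=|b|t+g(t)+O(1)$. Hence $\theta(t)\asymp1/t$ and $e^{-r_t(\lambda_t)}\asymp\Lambda(g(t))/\Lambda(t)$, which tends to $0$.

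In both cases $\J(f)$ is finite exactly when the stated integral is. This property does not change when $g$ is multiplied by a positive constant, and it holds for $g=\ln t$, so the lower limits are non-negative. Theorem \ref{thm:main}-(iii) concludes. \qed

\medskip\noindent\emph{Corollary \ref{cor:lil}.} Let $b^-:=\max(-b,0)$. If $\gamma<\infty$, take $f(t)=e^{\xi t}$ with $\xi>b^-$. By \eqref{X}, $\Phi(v_u(\lambda_t))\sim\gamma\ln\ln t/(\xi t+bu)$ uniformly in $u\le t$. So
\[r_t(\lambda_t)\sim a\ln\ln t,\qquad a:=\int_0^1\frac{\gamma\,\dd w}{\xi+bw},\qquad t\Phi(\lambda_t)\sim\frac\gamma\xi\ln\ln t.\]
The constant $a$ decreases in $\xi$ and equals $1$ when $\xi/\gamma=(b/\gamma)/(e^{b/\gamma}-1)$.

If $\gamma=\infty$, fix $a>0$, define $g$ by $t\Phi(e^{-g(t)})=a\ln\ln t$, and take $f(t)=e^{g(t)+b^-t}$. Here $g(t)/t\to\infty$. By \eqref{X} and regular variation, $\Phi(v_u(\lambda_t))\sim a\ln\ln t/t$ uniformly in $u\le t$, so that $r_t(\lambda_t)\sim t\Phi(\lambda_t)\sim a\ln\ln t$.

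In both cases $\theta(t)\asymp\ln\ln t/t$ and $e^{-r_t(\lambda_t)}=(\ln t)^{-a+o(1)}$. If $a>1$, then $\J(f)<\infty$ and $Y_t\ge f(t)$ eventually. If $a<1$, then $\J(f)=\infty$, and Theorem \ref{thm:main}-(ii) gives $Y_t\le Cf(t)\ln\ln t$ i.o. By regular variation, the factor $C\ln\ln t$ does not affect the equivalent of $\Phi(1/f(t))$. Letting $a\to1$ ends the proof. \qed

\subsection{Proof of Theorem \ref{thm:sub}}

All integrals in time are taken for the Lebesgue or the counting measure on $\T$. The result is trivial if $S$ is deterministic, so we exclude this case. By the Hewitt--Savage law, the event $\{S_t\le f(t)\text{ i.o.}\}$ has probability $0$ or $1$.

\step{1} reductions. Let $a_t:=f(t)/t$. If $\lim a_t<\E S_1$, then $p(t)$ decays exponentially and $S_t>f(t)$ eventually, by the law of large numbers. Otherwise, for large $t$, define $\lambda_t\ge0$ by $\Phi'(\lambda_t)=\min(a_t,\E S_1)$ and put $R_t:=R(\lambda_t)$. Both are non-increasing and tend to $0$.

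Suppose that $tR_t$ is bounded along a sequence $t_n\to\infty$. By \eqref{tail}, $p$ is bounded below on the intervals $[t_n,2t_n]$. Then \eqref{subtest} diverges and $\P(S_t\le f(t)\text{ i.o.})>0$, as required. We may therefore assume that $tR_t\to\infty$. In this case $a_t=\Phi'(\lambda_t)$, and \eqref{tail} gives $\ln(e/p(t))\asymp tR_t$. The test becomes $\int^\infty R_tp(t)\,\dd t$.

\step{2} the convergent case. Let $T:=\inf\{t\ge t_0:S_t\le f(t)\}$. On $\{T<\infty\}$, let $u^*$ be the first $u\in\T$ with $uR_{T+u}\ge1$. For $u<u^*$, we have $R_{T+u}\ge1/u^*$ and $uR_{T+u}<1$. Moreover $S_{T+u}\le f(T+u)$ as soon as $S_{T+u}-S_T\le ua_{T+u}$. By \eqref{tail},
\[\E\Big[\int_{[T,\infty)}R_t\one_{\{S_t\le f(t)\}}\dd t\,\Big|\,\F_T\Big]\ge c_1e^{-C_1}.\]
So $\P(T<\infty)\le C\int_{[t_0,\infty)}R_tp(t)\,\dd t$, which tends to $0$ as $t_0\to\infty$.

\step{3} a set of regular times. From now on the test diverges. Let $E:=\{t:R_t\le4C_1R_{2t}\}$. For large $t\notin E$, by \eqref{tail},
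\[R_tp(t)\le\frac{e^{-tR_t/2}}{t}\le\frac{e^{-2C_1tR_{2t}}}{t}\le\frac{p(2t)}{c_1t}\le\tfrac12R_{2t}\,p(2t).\]
Since $R_tp(t)\le1/t$, its integral over $(t_1,2t_1]$ is at most $1$. Hence, for large $t_0$,
\[\int_{[t_0,t_1]\setminus E}R_tp(t)\,\dd t\le\frac12\int_{[t_0,t_1]}R_tp(t)\,\dd t+1.\]
It follows that $\int_ER_tp(t)\,\dd t=\infty$.

\step{4} a functional with bounded second moment. We only count the visits that satisfy a ballot condition, and we discard an initial stretch of the path to gain independence. Set
\[\alpha_t:=\Phi(\lambda_t)/\lambda_t,\qquad\delta_t:=\lceil1/R_t\rceil,\qquad t':=t+\delta_t.\]
The function $\delta$ is non-decreasing, and for large $t$ we have $\delta_t\le t$ and $\delta_tR_t\le2$. Define
\[V_t:=\lambda_tD_{\alpha_t}[\delta_t,t']\,\one_{\{S_{t'}-S_{\delta_t}\le f(t)\}},\qquad\Gamma_t:=\{S_{\delta_t}\le\delta_ta_t\}.\]
By Lemma \ref{lem:ballot},
\[\E V_t\ge\lambda_t(\alpha_t-a_t)p(t)=R_tp(t).\]
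The event $\Gamma_t$ is independent of $V_t$ and has probability at least $c_1e^{-2C_1}$. On $\Gamma_t\cap\{V_t>0\}$, we have $S_{t'}\le t'a_t\le f(t')$.

Given a large $t_0$, Step 3 provides $t_1$ such that $J:=\int_{E\cap[t_0,t_1]}\E V_t\,\dd t\ge1$. Let $N:=\int_{E\cap[t_0,t_1]}V_t\one_{\Gamma_t}\dd t$, so that $\E N\ge c_1e^{-2C_1}J$. We now bound $\E[V_sV_t]$ for $s<t$ in $E$.

If $s'\le\delta_t$, then $V_s$ and $V_t$ are independent. If $s'>\delta_t$, then $V_t\le\lambda_tD_{\alpha_t}[s',t']$, and this bound is independent of $V_s$. Since $t'-s'\ge t-s$, Lemma \ref{lem:ballot} and \eqref{hell} give
\begin{equation}\label{pair}
\E[V_sV_t]\le C\,\E[V_s]\,\sqrt{\frac{R_t}{t-s}}\;e^{-(t-s)R_t/16}.
\end{equation}
We claim that, for fixed $s\in E$, the factor multiplying $\E[V_s]$ has a bounded integral over the $t>s$ with $s'>\delta_t$. For $t\le2s$, this holds because $R_s/(4C_1)\le R_t\le R_s$. For $t>2s$, we use $R_t\ge1/\delta_t>1/(2s)$, which bounds the factor by $Cs^{-1}e^{-(t-s)/(64s)}$. This proves the claim.

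In discrete time, the diagonal terms satisfy $V_t^2\le\Phi(\lambda_t)V_t\le V_t$. Altogether $\E N^2\le J^2+CJ\le(1+C)J^2$. So $\P(N>0)$ is bounded below uniformly in $t_0$, and $\P(S_t\le f(t)\text{ i.o.})>0$. \qed

\subsection{Proof of Theorem \ref{thm:cap}}

For $w\le t$, set $q_t(w):=v_{t-w}(\lambda_t)$ and $L_t(w,y):=r_w(q_t(w))-yq_t(w)$, so that $K(s,t)=e^{L_t(s,f(s))}$. By \eqref{laplace} and \eqref{flow}, $(e^{L_t(w,Y_w)},w\le t)$ is a martingale with mean one. Let $\P^t$ be the law with density $e^{L_t(t,Y_t)}$ with respect to $\P_0$. Put $T_n:=\inf\{t\ge n:Y_t\le f(t)\}$.

\step{1} the first inequality. Let $\mu$ be the law of $T_n$ restricted to $[n,\infty)$, and $|\mu|$ its mass. Since $Y_{T_n}\le f(T_n)$, optional stopping gives $\int_{s\le t}K(s,t)\mu(\dd s)\le1$ for every $t$. If $|\mu|>0$, the probability measure $\mu/|\mu|$ therefore has energy at most $1/|\mu|$. Hence $\P_0(T_n<\infty)\le\Capa(n)$, and we let $n\to\infty$.

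\step{2} the kernel $K(s,t)$ is non-decreasing in $s$. Let $s\le u\le t$. For $\tau\in\{u,t\}$, let $y_\tau$ be the level curve of $L_\tau$ through $(s,f(s))$, on the time interval $[s,u]$. The derivatives in $w$ of $r_w(q_\tau(w))$ and $q_\tau(w)$ are $\Phi(q_\tau(w))$ and $\Psi(q_\tau(w))$. So
\[\dot y_\tau=\frac{\Phi(q_\tau)}{q_\tau}-y_\tau\frac{\Psi(q_\tau)}{q_\tau},\qquad y_\tau(s)=f(s),\]
and in particular $y_\tau\ge0$. By \eqref{gauge}, $q_t\le q_u$. Since $\Phi(q)/q$ is non-increasing and $\Psi(q)/q$ is non-decreasing, comparison of these linear equations gives $y_t(u)\ge y_u(u)$. Moreover
\[L_u(u,y_u(u))=L_u(s,f(s))\le I(s)\le I(u)=L_u(u,f(u)),\]
so $y_u(u)\ge f(u)$. Therefore $L_t(u,f(u))\ge L_t(u,y_t(u))=L_t(s,f(s))$, that is, $K(u,t)\ge K(s,t)$.

\step{3} the second inequality. Fix $t_0$ with $e^{-I(t_0)}<1/26$ and write $T:=T_{t_0}$. Under $\P^t$, the variable $Y_t$ is infinitely divisible with mean $f(t)$. So $\P^t(T\le t)\ge1/13$ for $t\ge t_0$, by \eqref{feigeID}. By \eqref{gauge} and Chernoff's bound, there is $n>t_0$ such that, for $t\ge n$,
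\[\P^t(T=t_0)\le e^{r_{t_0}(q_t(t_0))}\,\P_0(Y_{t_0}\le f(t_0))\le e^{r_{t_0}(q_t(t_0))-I(t_0)}\le1/26.\]
On $\{t_0<T<\infty\}$ we have $Y_T=f(T)$, because $f$ is continuous and $Y$ has no negative jumps. Hence
\begin{equation}\label{volterra}
\E_0\big[K(T,t);\,t_0<T\le t\big]=\P^t(t_0<T\le t)\ge1/26,\qquad t\ge n.
\end{equation}
Let $\mu$ be a probability measure on $[n,\infty)$ with finite energy $\mathcal E:=\iint_{s\le t}K\,\dd\mu\,\dd\mu$. By Markov's inequality and inner regularity, there is a compact set $F\subset[n,\infty)$ with $\mu(F)\ge1/3$ such that $\int_{t\ge s}K(s,t)\mu(\dd t)\le2\mathcal E$ for all $s\in F$. For any $s\ge t_0$, apply Step 2 with the first point of $F$ in $[s,\infty)$, if there is one. This gives $\int_{F\cap[s,\infty)}K(s,t)\mu(\dd t)\le2\mathcal E$. Integrating \eqref{volterra} over $F$, we obtain
\[\frac1{78}\le2\mathcal E\,\P_0(T<\infty).\]
Thus $\lim_m\Capa(m)\le\Capa(n)\le156\,\P_0(T_{t_0}<\infty)$. It remains to let $t_0\to\infty$. \qed

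\end{document}
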